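\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\C}{\mathcal{C}}
\newcommand{\ip}{\operatorname{ip}}
\newcommand{\iip}{\operatorname{ip}^{\uparrow}}
\newcommand{\wrap}[1]{\langle #1\rangle}

\title{Sharp bounds for induced paths in planar graphs\\ and in classes excluding a topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse graph with a long path also has a long induced path. For planar graphs, Duron and Jacob recently showed that the size $f(n)$ of the induced path guaranteed by a path on $n$ vertices is $\Theta(\log n/\log\log n)$, leaving a factor of $6$ between the lower and upper bounds.

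We determine $f(n)$ up to an additive constant: $f(n)=\ell+O(1)$, where $\ell$ is the least integer with $\ell!!\ge n$. In particular, $f(n)=(2+o(1))\log n/\log\log n$. The same holds for graphs of bounded genus. We also find the order of magnitude of the corresponding function for every proper class that is closed under topological minors and contains all paths. It is always $n^{1/j}$, $(\log n)^{1/j}$ or $(\log n/\log\log n)^{1/j}$ for some integer $j$. We identify it for graphs of bounded treewidth, and for graphs excluding $K_t$ as a minor or as a topological minor.
\end{abstract}

\section{Introduction}

Galvin, Rival and Sands \cite{GRS82} proved that a graph with a long path contains a long induced path or a large complete bipartite subgraph. When a fixed $K_{t,t}$ is excluded, a path on $n$ vertices is now known to force an induced path on $\Omega(\log\log n/\log\log\log n)$ vertices \cite{HMST24}, and this is nearly optimal \cite{CDR25}.

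Smaller classes have much better bounds. Given a class $\C$, let $f_\C(n)$ be the largest integer such that every graph of $\C$ with a path $P$ on $n$ vertices has an induced path on $f_\C(n)$ vertices. We write $f^\uparrow_\C(n)$ for the variant where the induced path must be \emph{increasing}, that is, must use vertices of $P$ in the order of $P$. A survey is given in \cite{DER24}.

The class $\mathcal P$ of planar graphs has received particular attention \cite{AV00,GLM16,ELM17,DER24,DJ25}. To our knowledge, the best bounds so far are
\[
\frac{\log n}{2\log\log n}-O(1)\ \le\ f^\uparrow_{\mathcal P}(n)\ \le\ f_{\mathcal P}(n)\ \le\ (3+o(1))\frac{\log n}{\log\log n}.
\]
The lower bound is due to Duron and Jacob \cite{DJ25}, and the upper bound to Esperet, Lemoine and Maffray \cite{ELM17}. Let $\ell(n)$ be the least positive integer $\ell$ such that $\ell!!=\ell(\ell-2)(\ell-4)\cdots$ is at least $n$. We prove (Theorem~\ref{thm:planar}) that
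\[
f_{\mathcal P}(n)=\ell(n)+O(1)=(2+o(1))\frac{\log n}{\log\log n}
\qquad\text{and}\qquad
f^\uparrow_{\mathcal P}(n)=(1+o(1))\frac{\log n}{\log\log n}.
\]
Both estimates extend to graphs of bounded genus and to $K_5$-minor-free graphs.

Beyond surfaces, even the order of magnitude was open. Hilaire and Raymond \cite{HR23} obtained a polylogarithmic lower bound for every proper class closed under topological minors, and the bound $\frac14(\log n)^{1/(k+1)}$ for treewidth at most $k$. For even $k$, a construction of \cite{ELM17} gives the upper bound $O_k((\log n)^{2/k})$.\footnote{This upper bound is often quoted with no parity condition. Corollary~\ref{cor:explicit} shows that the condition is needed.} For graphs excluding $K_t$ as a topological minor, Duron, Esperet and Raymond \cite{DER26} proved the lower bound $(\log n)^{\Omega(1/(t\log^2t))}$. We determine $f_\C$ up to a constant factor for \emph{every} proper class closed under topological minors (Theorem~\ref{thm:class}). In particular (Corollary~\ref{cor:explicit}), we obtain the following orders of magnitude.
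\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
treewidth at most $k$, or no $K_{k+2}$ minor ($k\ge2$ even) & $(\log n)^{2/k}$\\
treewidth at most $k$, or no $K_{k+2}$ minor ($k\ge3$ odd) & $(\log n/\log\log n)^{2/(k-1)}$\\
no $K_t$ topological minor ($t\ge5$) & $(\log n)^{1/\lfloor t/2\rfloor}$
\end{tabular}
\end{center}
The same rates were found in \cite{DJ25} for ordered graphs whose edges split into a bounded number of non-crossing sets.

As in \cite{DER24,DJ25}, we order the vertices along the given path. The proof of \cite{DJ25} grows two induced paths towards a shrinking interval, one from each side, and gains one vertex whenever the interval shrinks by a logarithmic factor. We improve on this in three ways. First, a path may enter the interval from either side, which lets both paths gain a vertex at each such step. Second, we join paths grown in two different intervals, instead of keeping the longer of two. Third, we bound the number of places where long paths can be grown by the length still available for joining them. This last bound decreases by $2$ at each step and produces the double factorial. For general classes, we show that two fixed families of graphs are unavoidable and are also extremal.

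In Section~\ref{sec:planar}, we prove the lower bounds for planar graphs. In Section~\ref{sec:general}, we treat classes closed under topological minors. In Section~\ref{sec:examples}, we give the matching upper bounds, with constructions adapted from those of \cite{ELM17,DJ25}.

\section{Preliminaries}

Logarithms are binary and graphs are simple. The \emph{size} of a path is its number of vertices, and $P_q$ is the path of size $q$. Two disjoint vertex sets are \emph{adjacent} if an edge joins them; otherwise each \emph{misses} the other. A set is \emph{connected} if it is nonempty and induces a connected subgraph.

A \emph{traced graph} is a graph with a total order $\prec$ on its vertices in which consecutive vertices are adjacent. The edges between consecutive vertices are the \emph{path edges}, and the other edges are the \emph{arcs}. The first and last vertices are the \emph{extremities}. Every path $P$ of a graph induces a traced graph, so lower bounds only need to be proved for traced graphs. We denote by $\ip(G)$ and $\iip(G)$ the maximum size of an induced path and of an increasing induced path of $G$. A shortest increasing path between two vertices is induced.

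An \emph{interval} is a set of consecutive vertices; a nonempty interval induces a traced graph. Nonempty intervals $J_1\prec\dots\prec J_s$ are \emph{consecutive} if their union is an interval. A set disjoint from this union \emph{covers} them if it is adjacent to each of them.

The next lemma restates the argument on good triples of \cite[Section~3]{DJ25}, in a form that applies to all traced graphs.

\begin{lemma}\label{lem:roots}
Let $G$ be a traced graph with $\iip(G)\le p$, partitioned into at least $s^{2p}+2$ nonempty intervals called \emph{atoms}. Then there are consecutive intervals $J_1,\dots,J_s$, each a union of atoms, and vertices $a\prec J_1$ and $b\succ J_s$, each of which covers $J_1,\dots,J_s$.
\end{lemma}
\begin{proof}
We maintain an interval $I$, an increasing induced path $X$ ending at a vertex $a\prec I$, and an increasing induced path $Y$ starting at a vertex $b\succ I$. We require that $X-a$ misses $]a,\max I]$ and that $Y-b$ misses $[\min I,b[$. Initially, $X$ and $Y$ are the extremities of $G$, and $I$ is a union of $s^{2p}$ atoms avoiding them.

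Split $I$ into $s$ intervals with equally many atoms. If both $a$ and $b$ cover them, we are done. Otherwise, by symmetry, $a$ misses one of them, say $I'$. Let $a'$ be the largest neighbor of $a$ preceding $I'$. The successor of $a$ is not in $I'$, so $a\prec a'$. Appending $a'$ to $X$ and replacing $I$ by $I'$ preserves the requirements. After $i$ such steps, $I$ has $s^{2p-i}$ atoms and $i+2=|X|+|Y|\le 2p$. Hence the split is always possible, and the process stops.
\end{proof}

\section{Planar graphs and $K_5$-minor-free graphs}\label{sec:planar}

Our goal in this section is the following result.

\begin{theorem}\label{thm:planar}
Let $c\ge1$, and let $\C$ be a class that contains all planar graphs and excludes the disjoint union of $c$ copies of $K_5$ as a minor. Then
\[
f_\C(n)=\ell(n)+O_c(1)\qquad\text{and}\qquad f^\uparrow_\C(n)=(1+o(1))\frac{\log n}{\log\log n}.
\]
\end{theorem}

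Graphs of Euler genus at most $g$ satisfy the hypothesis with $c=g+1$, as Euler genus is minor-monotone and additive over components \cite{MT01}. Since $\log(\ell!!)=\frac\ell2\log\ell-O(\ell)$, we have $\ell(n)=(2+o(1))\log n/\log\log n$.

Throughout the section, $G$ is a traced graph with no $K_5$ minor. The second item below plays the role of \cite[Lemma~3.3]{DJ25}.

\begin{lemma}\label{lem:K5}
Let $J_1,\dots,J_s$ be consecutive intervals of $G$.
\begin{enumerate}
\item[(i)] If three disjoint connected sets each cover them, then $s\le3$.
\item[(ii)] If two disjoint connected sets each cover them, and $J_i$ is adjacent to $J_j$ with $j\ge i+2$, then $(i,j)=(1,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), call the sets $R_1,R_2,R_3$. If $s\ge4$, then $R_1\cup J_1$, $R_2\cup J_2$, $R_3$, $J_3$ and $J_4$ are the branch sets of a $K_5$ minor. For (ii), call the sets $R_1,R_2$. If some $h\in\{1,s\}$ lies outside $[i,j]$, use the branch sets $R_1\cup J_h$, $R_2$, $J_i$, $J_{i+1}\cup\dots\cup J_{j-1}$ and $J_j$.
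\end{proof}

\begin{definition}
Let $I$ be an interval and $R$ a set disjoint from $I$ and adjacent to it. An \emph{$R$-path in $I$} is an induced path of $G[I]$, read from one of its ends, whose first vertex is the only one adjacent to $R$. We denote by $d(R,I)\ge1$ the maximum size of such a path.

A \emph{frame} is a triple $(A,I,B)$ of disjoint connected sets such that $I$ is an interval, $A$ is adjacent to the first vertex of $I$, and $B$ is adjacent to the last vertex of $I$.
\end{definition}

\begin{lemma}\label{lem:extend}
Let $J\subseteq I$ be intervals, let $R$ be disjoint from $I$, and let $Z\subseteq I\setminus J$ be a connected set adjacent to both $R$ and $J$. Then $d(R\cup Z,J)\le d(R,I)$. If $R$ misses $J$, then $d(Z,J)=d(R\cup Z,J)<d(R,I)$.
\end{lemma}
\begin{proof}
Let $Q$ be an $(R\cup Z)$-path in $J$, with first vertex $v$. If $v$ is adjacent to $R$, then $Q$ is an $R$-path in $I$. Otherwise $v$ is adjacent to $Z$. Prepending to $Q$ a shortest path of $G[Z\cup\{v\}]$ from a neighbor of $R$ to $v$ then gives a longer $R$-path in $I$. If $R$ misses $J$, we are always in the second case.
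\end{proof}

The first inequality is trivial when $Z$ is empty and $R$ is adjacent to $J$, and we also use it in that case. The next observation is immediate from the definition.

\begin{observation}\label{obs:join}
Let $J,Z,J'$ be consecutive intervals such that $J$ misses $J'$. Take a $Z$-path in $J$ and a $Z$-path in $J'$, and join their first vertices by a shortest path with interior in $Z$. The result is an induced path.
\end{observation}

Fix an integer $L\ge\ip(G)$ and let $K=2^7$. For integers $x,y,z\ge0$, define
\[
m_z=\max(L-2z,0)+K^2,\qquad F(z)=4\prod_{i=0}^{z-1}m_i,\qquad \Phi(x,y)=K^{|x-y|}F(\min(x,y)).
\]
As $m_z\ge K$, the function $\Phi$ is nondecreasing in each variable.

\begin{lemma}\label{lem:frame}
Every frame $(A,I,B)$ satisfies $|I|+1\le\Phi(d(A,I),d(B,I))$.
\end{lemma}
\begin{proof}
We use induction on $|I|$. Let $\lambda=d(A,I)$ and $\rho=d(B,I)$. Up to reversing the order, $\delta:=\lambda-\rho\ge0$. Write $m=m_{\rho-1}$ and $F^*=F(\rho-1)$. We have to show that $|I|+1\le K^\delta mF^*$.

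For a nonempty interval $J\subseteq I$, let $J^-$ and $J^+$ be the sets of vertices of $I$ before and after $J$. If $A$ or $B$ misses $J$, then Lemma~\ref{lem:extend} and induction on the frame $(A\cup J^-,J,B\cup J^+)$ give
\begin{equation}\label{eq:any}
|J|+1\le\max\bigl(\Phi(\lambda-1,\rho),\Phi(\lambda,\rho-1)\bigr)=
\begin{cases}KF^*&\text{if }\delta=0,\\ K^{\delta-1}mF^*&\text{if }\delta\ge1.\end{cases}
\end{equation}

Call $J$ \emph{central} if each of $A$ and $B$ is adjacent to both $J^-$ and $J^+$. Nonempty subintervals of a central interval are central. For central $J$, let $x(J)=d(J^-,J)$, $y(J)=d(J^+,J)$ and $z(J)=\min(x(J),y(J))$. Lemma~\ref{lem:extend} yields
\begin{equation}\label{eq:drop}
x(J),y(J)\le\lambda-1\ \text{ if $A$ misses $J$},\qquad x(J),y(J)\le\rho-1\ \text{ if $B$ misses $J$}.
\end{equation}
It also shows that $d(B\cup J^-,J)$ and $d(B\cup J^+,J)$ are at most $\rho$. Induction on the frames $(J^-,J,J^+)$, $(J^-,J,B\cup J^+)$ and $(B\cup J^-,J,J^+)$ therefore gives
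\begin{equation}\label{eq:central}
|J|+1\le\Phi(x(J),y(J))\qquad\text{and}\qquad |J|+1\le\Phi(z(J),\rho).
\end{equation}

\begin{claim}\label{cl:size}
Let $J$ be a central interval missed by $A$ or $B$. Then $|J|+1\le F^*$ if $\delta=0$, and $|J|+1\le\frac12K^\delta F^*$ if $\delta\ge1$.
\end{claim}
\begin{proof}
If $\delta=0$ or $B$ misses $J$, then \eqref{eq:drop} and \eqref{eq:central} give $|J|+1\le\Phi(\rho-1,\rho-1)=F^*$. So assume that $\delta\ge1$ and that $A$ misses $J$.

We build intervals $J=J_0\supset J_1\supset\dots\supset J_h$, stopping as soon as $|J_h|+1\le F^*$. If $|J_i|+1>F^*\ge4$, split $J_i$ into four intervals of size at least $\lfloor|J_i|/4\rfloor$. By Lemma~\ref{lem:K5}(i), one of them is missed by $J_i^-$, $J_i^+$ or $B$. We take it as $J_{i+1}$, so that $|J_i|+1\le4(|J_{i+1}|+1)$.

Let $i<h$. Then $B$ does not miss $J_i$, by the first paragraph. Also $z(J_i)\ge\rho-1$, since otherwise \eqref{eq:central} gives $|J_i|+1\le K^2F(\rho-2)\le F^*$. In particular, each of $J_1,\dots,J_{h-1}$ is missed by one of the two sides of its predecessor. By Lemma~\ref{lem:extend}, the sum $x(J_i)+y(J_i)$ is thus strictly decreasing for $0\le i<h$. It lies between $2\rho-2$ and $2\lambda-2$, so $h\le2\delta+1$. Hence $|J|+1\le4^{2\delta+1}F^*\le\frac12K^\delta F^*$.
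\end{proof}

We now cut $I$ greedily, from left to right, into intervals $I_1,\dots,I_s,I_{s+1}$. For $i\le s$, the interval $I_i$ is as short as possible subject to being adjacent to both $A$ and $B$. The remainder $I_{s+1}$ is possibly empty and is missed by $A$ or $B$. Let $I'_i$ be $I_i$ without its last vertex for $i\le s$, and let $I'_{s+1}=I_{s+1}$. Each $I'_i$ is missed by $A$ or $B$, and
\begin{equation}\label{eq:sum}
|I|+1=\sum_{i=1}^{s+1}(|I'_i|+1).
\end{equation}
For $2\le i\le s-1$, the interval $I'_i$ is central or empty. We set $z_i=z(I'_i)$ in the first case and $z_i=0$ in the second. Empty intervals satisfy all our size bounds trivially.

\begin{claim}\label{cl:count}
For every $z\ge0$, at most $\max(L-2z,0)+2$ indices $i\in[2,s-1]$ satisfy $z_i\ge z$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:K5}(ii) to $I_1,\dots,I_{s-1},I_s\cup I_{s+1}$. In this sequence, each of $I_2,\dots,I_{s-1}$ is adjacent only to its predecessor and its successor. A shortest path from $I_2$ to $I_{s-1}$ within $I_2\cup\dots\cup I_{s-1}$ meets all these intervals, which settles the case $z=0$.

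Let $z\ge1$, and let $i$ and $j$ be the smallest and largest indices counted. We may assume that $j\ge i+2$. Let $Z$ be the interval between $I'_i$ and $I'_j$. It contains all neighbors of $I'_i$ in $(I'_i)^+$ and all neighbors of $I'_j$ in $(I'_j)^-$. Hence $I'_i$ misses $I'_j$, and each of them contains a $Z$-path of size at least $z$. The joining path of Observation~\ref{obs:join} meets each of $I_{i+1},\dots,I_{j-1}$. Thus $2z+(j-i-1)\le L$, that is, $j-i+1\le L-2z+2$.
\end{proof}

It remains to bound \eqref{eq:sum}. For $z\le\rho-2$, there are at most $m_z$ indices with $z_i=z$. By \eqref{eq:drop} and \eqref{eq:central}, each contributes at most $\Phi(\lambda-1,z)$. Together, these indices contribute at most
\[
\sum_{z=0}^{\rho-2}m_z\Phi(\lambda-1,z)=\sum_{z=0}^{\rho-2}K^{\lambda-1-z}F(z+1)\le2K^{\delta+1}F^*,
\]
because each term is at least $K$ times the previous one. There are at most $m-K^2+2$ indices with $z_i\ge\rho-1$, and we bound their terms by Claim~\ref{cl:size}. For the indices $1$, $s$ and $s+1$ we use \eqref{eq:any}. If $\delta=0$, we obtain
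\[
|I|+1\le2KF^*+(m-K^2+2)F^*+3KF^*\le mF^*.
\]
If $\delta\ge1$, then using $m\ge K^2$ we obtain
\[
|I|+1\le2K^{\delta+1}F^*+\tfrac12K^\delta mF^*+3K^{\delta-1}mF^*\le\Bigl(\frac12+\frac5K\Bigr)K^\delta mF^*\le K^\delta mF^*.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:factorial}
A traced $K_5$-minor-free graph $G$ with $\ip(G)\le L$ has fewer than $(L+2^{14}+4)!!$ vertices.
\end{theorem}
\begin{proof}
Let $n=|V(G)|$ and $q=6(L+3)$. We may assume $n\ge q$. Split $G$ into $q$ intervals of size at least $\lfloor n/q\rfloor$. Contracting them gives a $K_5$-minor-free graph. Such graphs have average degree less than $6$ \cite{Wag37}, so they are $6$-colorable. Hence there are pairwise non-adjacent intervals $D_0\prec\dots\prec D_{L+2}$ in the partition.

Let $Z_i$ be the interval between $D_i$ and $D_{i+1}$, which is nonempty. For $1\le i\le L+1$, let $x_i=d(Z_{i-1},D_i)$ and $y_i=d(Z_i,D_i)$. Observation~\ref{obs:join} gives $y_i+x_{i+1}<L$ for $i\le L$. If we had $x_i+y_i\ge L$ for all $i$, then $L\ge x_1>\dots>x_{L+1}\ge1$, which is impossible. So $x_i+y_i<L$ for some $i$. Since $m_z\ge K^2$, we have $\Phi(x,y)\le KF(\lfloor(x+y)/2\rfloor)$. Lemma~\ref{lem:frame} applied to $(Z_{i-1},D_i,Z_i)$ now gives
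\[
n<q(|D_i|+1)\le qKF(\lfloor L/2\rfloor)\le4qK\,(L+K^2)!!\le(L+K^2+4)!!.\qedhere
\]
\end{proof}

We turn to increasing paths, for which only the joining idea is available.

\begin{theorem}\label{thm:increasing}
A traced $K_5$-minor-free graph $G$ on $n$ vertices satisfies $\iip(G)\ge(1-o(1))\frac{\log n}{\log\log n}$.
\end{theorem}
\begin{proof}
Let $p=\iip(G)\ge2$, $h=\lceil\log p\rceil$, $s=3h+1$ and $g=\lfloor n/(s^{2p}+2)\rfloor$. We show that $g<(p+2)^{(1+1/h)p}$. This gives $\log n\le(1+o(1))p\log p$, and the theorem follows.

We may assume $g\ge1$. Lemma~\ref{lem:roots}, with atoms of size at least $g$, gives consecutive intervals $J_1,\dots,J_s$ of size at least $g$ covered by two vertices. Let $U$ be their union. For a nonempty interval $I\subseteq J_2\cup\dots\cup J_{s-1}$, let $I^-$ and $I^+$ be the parts of $U$ before and after $I$. Let $x(I)$ be the maximum size of an increasing $I^-$-path in $I$, and $y(I)$ that of a decreasing $I^+$-path in $I$.

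If $J\subseteq I$, then $x(J)\le x(I)$, and the inequality is strict when $I^-$ misses $J$. This follows as in Lemma~\ref{lem:extend}, by prepending a shortest \emph{increasing} path, which exists because the first vertex of $I$ is adjacent to $I^-$. The symmetric statement holds for $y$.

If $I$ is split into $p+2$ consecutive intervals, then $I^-$ or $I^+$ misses one of them. Otherwise, by Lemma~\ref{lem:K5}(ii), a shortest increasing path from the second interval to the last would have more than $p$ vertices. Splitting $I$ as evenly as possible and using induction on $x(I)+y(I)$, we get $|I|<(p+2)^{x(I)+y(I)-1}$.

Let $1\le i<h$. By Lemma~\ref{lem:K5}(ii), the neighbors of $J_{3i}$ in $J_{3i}^+$ lie in $J_{3i+1}$, and those of $J_{3i+3}$ in $J_{3i+3}^-$ lie in $J_{3i+2}$. Hence the paths defining $y(J_{3i})$ and $x(J_{3i+3})$ can be joined by a shortest increasing path through $J_{3i+1}\cup J_{3i+2}$. The result is increasing and induced, so $y(J_{3i})+x(J_{3i+3})\le p$. Summing, we get $\sum_{i=1}^h(x(J_{3i})+y(J_{3i}))\le(h+1)p$. One term is at most $(1+1/h)p$, which gives the bound on $g$.
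\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
As in the reduction of \cite{DJ25} for bounded genus, split the given path into $c$ subpaths of size at least $\lfloor n/c\rfloor$. One of them induces a $K_5$-minor-free traced graph. Since $\ell(\lfloor n/c\rfloor)\ge\ell(n)-O_c(1)$, the lower bounds follow from Theorems~\ref{thm:factorial} and~\ref{thm:increasing}. The upper bounds are Lemmas~\ref{lem:planar-example} and~\ref{lem:increasing-example} below.
\end{proof}

\section{The case of classes closed under topological minors}\label{sec:general}

We need three operations on traced graphs. In each of them, new vertices are joined by path edges to their predecessors and successors.
\begin{itemize}
\item For $|V(S)|\ge2$, the graph $Q[S]$ is obtained from $Q$ by replacing every path edge $uv$ with a copy of $S$ whose extremities are $u$ and $v$.
\item The graph $\wrap H$ is obtained from $H$ by adding vertices $x'\prec x$ before $H$, vertices $y\prec y'$ after $H$, and the arc $xy$.
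\item The graph $Q^\circ$ is obtained from $Q$ by subdividing each path edge $e$ with two vertices $u_e\prec v_e$, adding a first vertex $a$ and a last vertex $b$, and adding all arcs $au_e$ and $bv_e$. We call $a$ and $b$ a \emph{pair of poles}.
\end{itemize}
For $q\ge3$, let $M_1(q)=P_q$ and $M_{j+1}(q)=P_q[\wrap{M_j(q)}]$. Let $T_0(q)=K_1$ and $T_1(q)=P_q$. Given $Q=T_k(q)$, define
\begin{equation}\label{eq:T}
S_0=K_2,\qquad S_{i+1}=\wrap{Q^\circ[S_i]},\qquad T_{k+2}(q)=S_q.
\end{equation}
Since $K_1^\circ=P_3$, we have $T_2(q)=\wrap{M_q(3)}$. The graph $T_{k+2}(q)$ is a variant of the graph $G(k,q)$ of \cite{DJ25} in which the arcs form a star forest.

\begin{theorem}\label{thm:class}
Let $\C$ be a class closed under topological minors that contains all paths but not all graphs. There is an integer $k\ge1$ such that $\C$ contains $T_k(q)$ for every $q$, but not $T_{k+1}(q)$ for every $q$. For any such $k$, both $f_\C(n)$ and $f^\uparrow_\C(n)$ are
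\begin{itemize}
\item $\Theta\bigl((\log n)^{2/k}\bigr)$ if $k$ is even;
\item $\Theta\bigl((\log n/\log\log n)^{2/(k-1)}\bigr)$ if $k\ge3$ is odd;
\item $\Theta(n^{1/j})$ if $k=1$, where $j$ is such that $\C$ contains all $M_j(q)$ but not all $M_{j+1}(q)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:explicit}
For $k\ge2$, the bound of Theorem~\ref{thm:class} with parameter $k$ holds for graphs of treewidth at most $k$ and for $K_{k+2}$-minor-free graphs. For $t\ge5$, the class of graphs with no $K_t$ topological minor satisfies $f_\C(n)=\Theta\bigl((\log n)^{1/\lfloor t/2\rfloor}\bigr)$.
\end{corollary}

Let $G$ be a traced graph partitioned into nonempty intervals, again called atoms. A \emph{spread copy} of a traced graph $H$ is an increasing map $V(H)\to V(G)$ that sends arcs to edges and leaves a whole atom strictly between the images of any two consecutive vertices. This is close to the patterns with large gap of \cite{DER26}. A spread copy gives a subdivision of $H$ in $G$, by routing the path edges of $H$ along those of $G$.

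Let $N_p(H)$ be the least positive integer $N$ such that every traced graph $G$ with $\iip(G)\le p$, partitioned into at least $N$ atoms, has a spread copy of $H$.

\begin{lemma}\label{lem:operations}
For every $p\ge2$, the following hold.
\begin{enumerate}
\item[(i)] $N_p(P_q)\le2q-1$.
\item[(ii)] $N_p(Q[S])\le N_p(Q)N_p(S)$, provided that no arc of $S$ is incident with an extremity.
\item[(iii)] $N_p(\wrap H)\le7pN_p(H)$.
\item[(iv)] $N_p(Q^\circ)\le(5N_p(Q)+2)^{2p}+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take one vertex in every second atom.

For (ii), merge the atoms into $N_p(Q)$ consecutive groups of at least $N_p(S)$ atoms. Find a spread copy of $Q$ with the groups as atoms. Between the images of any two consecutive vertices of $Q$ lies a whole group. It contains a spread copy of $S$, whose extremities we replace with these two images.

For (iii), suppose that there are $N\ge p(N_p(H)+2)+4$ atoms. An increasing induced path from the third atom to the $(N-2)$-th has at most $p-1$ edges. Hence one of its edges $xy$ has at least $N_p(H)+2$ atoms strictly between its ends. Discard the first and last of these atoms and find a spread copy of $H$ in the others. Take the extremities of $G$ as $x'$ and $y'$.

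For (iv), apply Lemma~\ref{lem:roots} with $s=5N_p(Q)+2$ to get $a$, $b$ and $J_1,\dots,J_s$. Merge $J_2,\dots,J_{s-1}$ into groups of five consecutive intervals, and find a spread copy of $Q$ with the groups as atoms. For each path edge $e$ of $Q$, choose a group between the images of its ends. Send $u_e$ to a neighbor of $a$ in the second interval of this group, and $v_e$ to a neighbor of $b$ in the fourth.
\end{proof}

Define $\sigma_0(p)=1$, $\sigma_1(p)=\log p$ and $\sigma_{k+2}(p)=p\,\sigma_k(p)$. Thus $\sigma_k(p)$ equals $p^{k/2}$ for even $k$, and $p^{(k-1)/2}\log p$ for odd $k$.

\begin{lemma}\label{lem:unavoidable}
For fixed $j,k\ge0$ and $q\ge3$, we have $N_p(M_{j+1}(q))=O(p^j)$ and $\log N_p(T_{k+1}(q))=O(\sigma_k(p))$.
\end{lemma}
\begin{proof}
The first bound follows by induction from items (i)--(iii) of Lemma~\ref{lem:operations}. Together with (iii), it gives the second bound for $k\le1$, as $T_1(q)=M_1(q)$ and $T_2(q)=\wrap{M_q(3)}$. In \eqref{eq:T}, items (ii) and (iii) give $N_p(S_{i+1})\le7pN_p(Q^\circ)N_p(S_i)$. Since $q$ is fixed, (iv) yields $\log N_p(S_q)=O\bigl(p\log(5N_p(Q)+2)\bigr)$. We conclude by induction on $k$.
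\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The class $\C$ contains every $T_1(q)$. It omits some graph, on $t$ vertices say, and hence omits every graph containing a subdivision of $K_t$. By Lemma~\ref{lem:structure}(ii) below, it omits some $T_{2t+1}(q)$. So $k$ exists.

Fix $q_0$ with $T_{k+1}(q_0)\notin\C$. Let $G\in\C$ be a traced graph on $n\ge2$ vertices, and let $p=\iip(G)$. Taking single vertices as atoms gives $n<N_p(T_{k+1}(q_0))$, so $\log n=O(\sigma_k(p))$ by Lemma~\ref{lem:unavoidable}. Conversely, by Lemma~\ref{lem:taut} below, the graphs $T_k(q)\in\C$ have $2^{\Omega(\sigma_k(q))}$ vertices and induced paths of size $O(q)$. Inverting $\sigma_k$ settles the case $k\ge2$.

Suppose $k=1$. As $T_2(q_0)$ is a subgraph of $M_{q_0+1}(3)$, the latter is not in $\C$, so $j$ exists. The same argument now gives $n=O(p^j)$. Conversely, by Lemma~\ref{lem:taut}, the graphs $M_j(q)\in\C$ have at least $(q-1)^j$ vertices and induced paths of size $O(q)$.
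\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
By Lemma~\ref{lem:structure}(i) below, the first two classes contain every $T_k(q)$ and omit $T_{k+1}(4)$. By items (ii) and (iii) of the same lemma, Theorem~\ref{thm:class} applies to the third class with $k=2\lfloor t/2\rfloor$.
\end{proof}

\section{Tight examples}\label{sec:examples}

Let $\varepsilon(H)=|V(H)|-1$ be the number of path edges of a traced graph $H$, so that $\varepsilon(Q[S])=\varepsilon(Q)\varepsilon(S)$. A path can enter or leave a copy of $S$ in $Q[S]$ only through its extremities, which gives the following description.

\begin{observation}\label{obs:subst}
A path $R$ of $Q[S]$ either lies in one copy of $S$, or its vertices in $V(Q)$ form a path $R_Q$ of $Q$. In the second case, $R$ is obtained from $R_Q$ by replacing each path edge with a path between the extremities of the corresponding copy of $S$, and by appending at each end a possibly trivial path that starts at an extremity of a copy of $S$ and stays in that copy.

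If $R$ is induced and the extremities of $S$ are adjacent, then $R_Q$ is an induced path of $Q$ and a subpath of $R$.
\end{observation}

Our first example is the construction of \cite{ELM17}, with path lengths that decrease, instead of increase, towards the outermost level.

\begin{lemma}\label{lem:planar-example}
For every $L\ge5$, there is a planar traced graph $W$ with at least $(L-3)!!$ vertices and $\ip(W)\le L$. Consequently, $f_{\mathcal P}(n)\le\ell(n)+3$ for $n\ge2$.
\end{lemma}
\begin{proof}
Let $h=\lfloor(L-3)/2\rfloor$. For $1\le i\le h$, let $Q_i$ be obtained from $P_{L-2i}$ by adding a first and a last vertex, each adjacent to all other vertices. Set $W_0=K_2$ and $W_i=Q_i[W_{i-1}]$. The extremities of $W_i$ are adjacent. Each $Q_i$ is planar, and gluing planar graphs along an edge preserves planarity, so $W_i$ is planar.

An induced path of $Q_i$ has at most $L-2i$ vertices, and at most two if it starts at an extremity. By Observation~\ref{obs:subst} and induction, an induced path of $W_i$ starting at an extremity has at most $i+2$ vertices. It follows that $\ip(W_i)\le\max(\ip(W_{i-1}),(L-2i)+2i)\le L$. Finally,
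\[
\varepsilon(W_h)=\prod_{i=1}^h(L-2i+1)\ge\tfrac13(L-1)!!\ge(L-3)!!.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:increasing-example}
We have $f^\uparrow_{\mathcal P}(n)\le(1+o(1))\log n/\log\log n$.
\end{lemma}
\begin{proof}
Let $\alpha(H)$, resp.\ $\beta(H)$, be the maximum number of edges of an increasing induced path of $H$ that starts at the first vertex, resp.\ ends at the last vertex. If the extremities of $S$ are adjacent, Observation~\ref{obs:subst} gives $\alpha(Q[S])\le\alpha(Q)+\alpha(S)$, the same inequality for $\beta$, and
\[
\iip(Q[S])\le\max\bigl(\iip(S),\ \iip(Q)+\alpha(S)+\beta(S)\bigr).
\]
Let $A$ be obtained from $P_{m+1}$ by joining its first vertex to all others. Set $A_0=K_2$ and $A_{i+1}=A[A_i]$. Then $A_j$ is outerplanar, $\alpha(A_j)\le j$ and $\iip(A_j)\le j(m+1)$. Let $B$ be obtained from $A_j$ by adding a last vertex adjacent to all others. Then $B$ is planar, $\alpha(B)\le j$, $\beta(B)=1$ and $\iip(B)\le j(m+1)$.

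Set $B_0=K_2$ and $B_{i+1}=B[B_i]$. The graph $B_q$ is planar, has at least $m^{jq}$ vertices, and satisfies $\iip(B_q)\le j(m+1)+q(j+1)$. It remains to choose $m=\lceil\log n/(\log\log n)^3\rceil$, $j=\lceil\log\log n\rceil$ and $q=\lceil\log n/(j\log m)\rceil$.
\end{proof}

We now analyze the graphs of Section~\ref{sec:general}. Each operation used to build them creates arcs only between new vertices. Hence their arcs form a star forest, and every vertex other than a pole has degree at most $3$.

\begin{lemma}\label{lem:taut}
For fixed $j,k\ge1$, we have $\ip(M_j(q))=O(q)$ and $\ip(T_k(q))=O(q)$. Moreover, $|V(M_j(q))|\ge(q-1)^j$ and $\log|V(T_k(q))|=\Omega(\sigma_k(q))$.
\end{lemma}
\begin{proof}
The bounds on the number of vertices follow from $\varepsilon(M_{j+1}(q))\ge(q-1)\varepsilon(M_j(q))$ and from $\varepsilon(T_{k+2}(q))\ge(3\varepsilon(T_k(q))+2)^q$, which holds for all $k\ge0$.

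Call a path \emph{taut} if it uses every arc whose two ends lie on it. Induced paths are taut, and so are subpaths of taut paths. Let $\tau(H)$ be the maximum size of a taut path of $H$, and $\tau_0(H)$ that of a taut path starting at an extremity. A taut path of $\wrap H$ containing both $x$ and $y$ uses the arc $xy$. Hence
\begin{equation}\label{eq:wrap}
\tau_0(\wrap H)\le\tau_0(H)+3,\qquad \tau(\wrap H)\le\max(\tau(H),2\tau_0(H)+4).
\end{equation}
If $S$ is $K_2$, $P_4$ or of the form $\wrap H$, then taut paths between its extremities have at most three edges. In Observation~\ref{obs:subst}, $R_Q$ is taut whenever $R$ is. So for such $S$,
\begin{equation}\label{eq:subst}
\tau_0(Q[S])\le3\tau_0(Q)+\tau_0(S),\qquad \tau(Q[S])\le\max(\tau(S),3\tau(Q)+2\tau_0(S)).
\end{equation}
Induction on $j$ now gives $\tau(M_j(q))=O(q)$.

Let $Q=T_k(q)$ with $k\ge0$. Deleting the poles $a,b$ from a taut path of $Q^\circ$ leaves at most three taut paths of $Q[P_4]$, so $\tau(Q^\circ)=O(\tau(Q))$. Consider next a taut path starting at $a$. It can contain a vertex $u_e$ only as its second vertex. Deleting its first two vertices and $b$ thus leaves at most two paths in $Q^\circ-\{a,b\}-\{u_e\}_e$. This graph consists of the star forest formed by the arcs of $Q$, with the vertices $v_e$ attached as leaves. Its paths have at most five vertices. Together with the symmetric argument for $b$, this gives $\tau_0(Q^\circ)\le13$.

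By \eqref{eq:wrap} and \eqref{eq:subst}, the graphs in \eqref{eq:T} satisfy $\tau_0(S_{i+1})\le\tau_0(S_i)+42$, and then $\tau(S_q)=O(\tau(Q)+q)$. Induction on $k$ gives $\tau(T_k(q))=O(q)$.
\end{proof}

\begin{lemma}\label{lem:structure}
The following hold.
\begin{enumerate}
\item[(i)] For $k\ge1$, the graph $T_k(q)$ has treewidth at most $k$. If $q\ge4$, it has a $K_{k+1}$ minor.
\item[(ii)] For $r\ge1$ and $q\ge\binom{2r}2+4$, the graph $T_{2r+1}(q)$ contains a subdivision of $K_{2r+1}$.
\item[(iii)] For $r\ge2$ and $t\ge\max(5,2r)$, the graph $T_{2r}(q)$ contains no subdivision of $K_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $\overline H$ for $H$ with its extremities made adjacent. Suppose that $Q=T_k(q)$, where $k\ge0$, has treewidth at most $k$. Then so does its subdivision $Q[P_4]$, and $\overline{Q^\circ}$ has treewidth at most $k+2$. The graph $\overline{S_{i+1}}$ is a subgraph of a graph obtained by gluing $\overline{Q^\circ}$, copies of $\overline{S_i}$ and two $4$-cycles along edges. By induction, it has treewidth at most $k+2$.

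For the minor, we partition $T_k(q)$ into $k+1$ pairwise adjacent intervals of size at least two. This is clear for $k=1$. For $T_2(q)=\wrap H$, take $\{x',x\}$, $V(H)$ and $\{y,y'\}$. Given such a partition of $Q=T_k(q)$, extend its parts to partition the interval spanned by $V(Q)$ in $T_{k+2}(q)=\wrap{Q^\circ[S_{q-1}]}$. Each part now contains $u_e$ and $v_e$ for some $e$. The vertices before this interval, and those after it, form two more parts. They are adjacent to each other through $xy$, and to the other parts through $a$ and $b$.

\smallskip
(ii) In $T_3(q)=\wrap{P_q^\circ[S_{q-1}]}$, let $a,b$ be the poles of the outermost $P_q^\circ$. Let $J_1\prec\dots\prec J_{q-1}$ be the intervals strictly between consecutive vertices of this $P_q$. Each has size at least two and is adjacent to $a$ and $b$. As $J_2$ contains a copy of $S_{q-1}$, it contains a pole $c$ followed by intervals $J'_1\prec\dots\prec J'_{q-1}$, each of size at least two and adjacent to $c$.

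Passing from $T_k(q)$ to the outermost copy of $T_k(q)^\circ$ in $T_{k+2}(q)$ stretches these intervals and adds two poles adjacent to all of them. So $T_{2r+1}(q)$ contains the same configuration, together with a set $D$ of $2r-2$ vertices outside it that are adjacent to every $J_i$ and every $J'_i$.

Take $D\cup\{a,b,c\}$ as branch vertices. Join the pairs of $D\cup\{a,b\}$ through distinct intervals $J_i$ with $i\ge4$. Join $c$ to the vertices of $D$ through distinct intervals $J'_i$ with $i\le q-2$. Finally, join $c$ to $a$ through $[\min J_1,c[$, and to $b$ through $[\min J'_{q-1},\max J_3]$.

\smallskip
(iii) The graph $T_{2r}(q)$ is built in $r$ stages, where stage $i$ turns $T_{2i-2}(q)$ into $T_{2i}(q)$. Poles created at stage $1$ are incident with no arc. Hence, for $t\ge5$, every branch vertex of a subdivision of $K_t$ is a pole created at a stage $i\ge2$.

The intervals $[a,b]$ spanned by pairs of poles are pairwise nested or disjoint. Among the pairs containing a branch vertex, choose one with $[a,b]$ minimal. Then $]a,b[$ contains no branch vertex. At the end of the stage that creates this pair, no arc leaves $[a,b]$. Each later stage adds arcs from $[a,b]$ to only two outside vertices. Thus every edge leaving $[a,b]$ is one of two path edges or ends in a fixed set $X$ with $|X|\le2r-4$.

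If exactly one of $a,b$ is a branch vertex, then $t-1$ paths of the subdivision leave $[a,b]$, and they share only this vertex. So $t-1\le2+|X|$. If both are branch vertices, then $2(t-2)$ paths join them to the other branch vertices. Each edge lies on at most one of these paths, and each vertex of $X$ on at most two. So $2(t-2)\le2+2|X|$. In both cases $t\le2r-1$, a contradiction.
\end{proof}

\end{document}
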